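\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pt}{\operatorname{pt}}

\begin{document}

\title{Positivity of Welschinger Invariants for $\rr\pp^{1}\times\rr\pp^{1}\subset\cc\pp^{1}\times\cc\pp^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a real del Pezzo surface whose real part is a torus, the Welschinger invariants of every nef and big real class are positive, for any number of real points and conjugate pairs of points. So every generic real configuration of the expected size lies on a real rational curve in that class. Every other real del Pezzo surface with connected real part has a negative invariant. On the hyperboloid we obtain an explicit lower bound: up to an exponential factor, the number of real curves is always at least the square root of the number of complex curves. The proofs rest on a form of the open WDVV equation with nonnegative coefficients.
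\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Does a generic real configuration of points on a real rational surface lie on a real rational curve of the expected degree? Welschinger's invariants \cite{We05} count such curves with signs, and the answer is yes whenever the invariant is nonzero. There are now several ways to compute them, among them tropical formulas \cite{BM,ABL}, Solomon's open WDVV equations \cite{So,HS,Ch,CZ} and, for the plane, Netser Zernik's fixed-point formula \cite{NZ}. When the configuration contains conjugate pairs, these formulas have terms of both signs, and it is hard to tell from them whether the invariant vanishes.

Two extreme cases are well understood. When all the points are real, Itenberg, Kharlamov and Shustin proved positivity for toric del Pezzo surfaces \cite{IKS03}, and later for nearly all del Pezzo surfaces of degree at least two \cite{IKS15}. See \cite{IKS04} for a small number of pairs. When at most one point is real, Welschinger \cite{We07} and Brugall\'e and Puignau \cite{BP} determined the sign in many cases. Between these extremes the signs are an open problem, discussed by Brugall\'e in \cite{Br}. We know of no surface for which nonvanishing had been proved for all ample classes and all types of configuration.

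In this paper we settle the problem for the del Pezzo surfaces whose real part is a torus, of which the hyperboloid $\rr\pp^{1}\times\rr\pp^{1}$ is the basic example. We also show that, among del Pezzo surfaces with connected real part, these are the only ones where positivity holds throughout.

\subsection{Welschinger invariants}

Let $X$ be a smooth projective real rational surface with conjugation $\phi$, whose real part $\rr X$ is nonempty and connected. For $\gamma\in H_{2}(X;\zz)$ set
\[
\bar\gamma=-\phi_{*}\gamma,\qquad\hat\gamma=\gamma+\bar\gamma,\qquad\ell(\gamma)=-K_{X}\cdot\gamma-1 .
\]
A class $B$ is \emph{real} if $\bar B=B$. We denote by $N_{\gamma}$ the genus zero Gromov-Witten invariant of class $\gamma$ with $\ell(\gamma)$ point constraints.

Let $B$ be a real class and write
\begin{equation}
\ell(B)=k+2l,\qquad k,l\geq0.\label{eq:k}
\end{equation}
Fix a real K\"ahler form, a generic real tame almost complex structure, and a generic configuration of $k$ real points and $l$ conjugate pairs. The \emph{Welschinger invariant} is
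\[
W_{B,l}=\sum_{C}(-1)^{m(C)},
\]
where $C$ runs over the real rational curves of class $B$ through the configuration, and $m(C)$ is the number of isolated real nodes of $C$. It is independent of the choices \cite{We05}. On a del Pezzo surface one may use the given complex structure, so that $W_{B,l}$ counts algebraic curves \cite{IKS15,IKS17}. Throughout, $k$ is the number determined by $B$ and $l$ in (\ref{eq:k}). Invariants with a negative number of constraints are zero.

Let $Y_{0}$ be the \emph{hyperboloid}, that is, $\cc\pp^{1}\times\cc\pp^{1}$ with the product conjugation. Let $Y_{r}$ be its blow up at $r$ conjugate pairs of points. The real part of $Y_{r}$ is a torus.

\subsection{Statement of main results}

\begin{thm}\label{thm:main}
Let $X$ be a real del Pezzo surface whose real part is a torus, and let $B$ be a nef and big real class. Then
\[
W_{B,l}>0\qquad\text{for all }0\leq2l\leq\ell(B).
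\]
In particular, every generic conjugation invariant set of $\ell(B)$ points of $X$ lies on an irreducible real rational curve of class $B$.
\end{thm}

\begin{cor}\label{cor:iff}
A real del Pezzo surface with nonempty connected real part has only nonnegative Welschinger invariants if and only if its real part is a torus.
\end{cor}

On the hyperboloid the curves are abundant, uniformly in the bidegree and in the type of the configuration.

\begin{thm}\label{thm:bound}
Let $a,b\geq1$ and $k+2l=2a+2b-1$. The Welschinger invariants of the hyperboloid in bidegree $(a,b)$ satisfy
\[
W_{(a,b),l}\geq100^{-(a+b)}\min(a,b)^{k+l}.
\]
\end{thm}

To compare this with the complex count, fix $a,b$ and consider the bidegree $(na,nb)$. By \cite{IKS05} we have $\log N_{(na,nb)}=(k+2l)\log n+O(n)$. Hence, uniformly in $l$,
\[
\log W_{(na,nb),l}\geq\frac{k+l}{k+2l}\log N_{(na,nb)}-O(n)\geq\frac{1}{2}\log N_{(na,nb)}-O(n).
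\]

Beyond the del Pezzo range we have a partial result. It extends Welschinger's theorem \cite{We07} from one real point to nine.

\begin{thm}\label{thm:nine}
For every $r\geq0$ and every real class $B$ on $Y_{r}$, we have $W_{B,l}\geq0$ whenever $k\leq9$.
\end{thm}

We do not know whether the restriction $k\leq9$ can be removed. Our method also does not determine the signs for the plane, for the reason explained next.

\subsection{The failure of naive positivity}

Solomon's relations depend on two auxiliary divisors $A,A'$. On the hyperboloid the usual choice is the two rulings \cite[\S4]{CZ}. For bidegree $(2,2)$ with three pairs it gives
\[
W_{(2,2),3}=2+2+2-4.
\]
Itenberg, Kharlamov and Shustin point to cancellations of this kind as the obstacle to deriving positivity from Solomon's recursions \cite[\S1]{IKS15}.

The main observation of this paper is that the divisors should depend on the class being computed: we take $A=A'$ \emph{orthogonal to $B$}. The Hodge index theorem then fixes the sign of the left-hand side, and each splitting of $B$ into two real classes acquires a square as its weight. In the example we get
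\[
2\,W_{(2,2),3}=1+1+1+1.
\]
One sign remains. A conjugate pair of components of classes $\gamma,\bar\gamma$ enters with the factor $(-1)^{\gamma\cdot\bar\gamma}$, which is $+1$ when $\rr X$ is a torus. For the plane it is $(-1)^{\deg\gamma}$, and there negative invariants do occur.

\subsection{Outline of proof}

In Section \ref{sec:related} we collect the results we use. In Section \ref{sec:recursion} we derive the positive recursion. It lowers the number of conjugate pairs, and together with a decomposition of nef classes it reduces Theorem \ref{thm:main} to the case $l=0$, which is known. In Section \ref{sec:bound} we obtain Theorem \ref{thm:bound} by keeping two terms of the recursion.

For $r\geq4$ the case $l=0$ is not known, and we need a relation that lowers the number of real points. We derive one in Section \ref{sec:nine} from the flatness of the quantum connection, and use it to prove Theorem \ref{thm:nine}.

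\section{Related Theories}\label{sec:related}

\subsection{Real surfaces with toral real part}\label{subsec:surfaces}

By Comessatti's classification (see \cite{Ko}), a real del Pezzo surface with nonempty connected real part is a blow up of the plane, the ellipsoid or the hyperboloid at real points and conjugate pairs. Blowing up a pair does not change the real part, and blowing up a real point makes it non-orientable. So the real del Pezzo surfaces with toral real part are the del Pezzo surfaces of the form $Y_{r}$, with $0\leq r\leq3$.

Let $L_{1},L_{2}$ denote the classes of the rulings on $Y_{r}$, and $E_{j}^{\pm}$ the exceptional classes. The map $\gamma\mapsto\bar\gamma$ fixes $L_{1},L_{2}$ and exchanges $E_{j}^{+}$ with $E_{j}^{-}$. The lattice $\Lambda$ of real classes has basis $L_{1},L_{2}$ and $E_{j}=E_{j}^{+}+E_{j}^{-}$, and has signature $(1,r+1)$. The canonical class is even on this basis, so
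\begin{equation}
k\text{ is always odd.}\label{eq:odd}
\end{equation}
For $\gamma=aL_{1}+bL_{2}-\sum_{j}(m_{j}^{+}E_{j}^{+}+m_{j}^{-}E_{j}^{-})$ we have
\begin{equation}
\gamma\cdot\bar\gamma=2ab-2\sum_{j}m_{j}^{+}m_{j}^{-}\equiv0\pmod 2.\label{eq:even}
\end{equation}

\begin{lem}\label{lem:nef}
On $Y_{r}$ we have $N_{\gamma}\geq0$ for all $\gamma$. If $W_{B,l}\neq0$, then $B^{2}\geq\ell(B)-1\geq0$, and $B\cdot\gamma\geq0$ for every class $\gamma$ with a nonzero Gromov-Witten or Welschinger invariant.
\end{lem}

\begin{proof}
The first claim is the standard consequence of automatic transversality in dimension four \cite{HLS}. If $W_{B,l}\neq0$, then $B$ is represented by an irreducible rational $J$-curve for generic real $J$. The adjunction inequality gives $B^{2}\geq\ell(B)-1$, and $\ell(B)\geq1$ by (\ref{eq:odd}). By positivity of intersections, $B$ pairs nonnegatively with every $J$-curve. A class with a nonzero invariant is represented by a stable $J$-curve.
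\end{proof}

\subsection{Solomon's relations}

The following relations were announced by Solomon \cite{So} and proved by Chen \cite{Ch}. We quote them from Chen and Zinger \cite[Theorem 1]{CZ}, where they are stated for Welschinger's signs. There, each term containing $N_{\gamma}$ carries the sign $(-1)^{\ell(\gamma)+\hat\gamma^{2}/2}$. Since $\ell(\gamma)\equiv\gamma^{2}+1\pmod2$ and $\hat\gamma^{2}/2=\gamma^{2}+\gamma\cdot\bar\gamma$, this sign equals $-(-1)^{\gamma\cdot\bar\gamma}$. On $Y_{r}$ it is $-1$ by (\ref{eq:even}), and we have substituted this value.

In all sums, $B_{0},B_{1},B_{2}$ are nonzero real classes, $\gamma$ is any nonzero class, and $k_{i}=\ell(B_{i})-2l_{i}$.

\begin{thm}[\cite{So,Ch,CZ}]
Let $A,A',B$ be real classes on $Y_{r}$. If $l\geq1$ and $k\geq1$, then
\begin{align}
&(A\cdot A')\,W_{B,l}\label{eq:S1}\\
&=\sum_{\substack{B_{1}+B_{2}=B\\ l_{1}+l_{2}=l-1}}\tbinom{l-1}{l_{1}}(A\cdot B_{1})\Big[(A'\cdot B_{2})\tbinom{k-1}{k_{1}-1}-(A'\cdot B_{1})\tbinom{k-1}{k_{1}}\Big]W_{B_{1},l_{1}}W_{B_{2},l_{2}}\nonumber\\
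&\quad-\sum_{B_{0}+\hat\gamma=B}2^{\ell(\gamma)}\tbinom{l-1}{\ell(\gamma)}(B_{0}\cdot\gamma)(A\cdot\gamma)(A'\cdot\gamma)\,N_{\gamma}W_{B_{0},l-1-\ell(\gamma)}\nonumber\\
&\quad-\delta_{k,1}\,2^{l-3}(A\cdot B)(A'\cdot B)\sum_{\hat\gamma=B}N_{\gamma}.\nonumber
\end{align}
If $l\geq2$, then
\begin{align}
&(A\cdot A')\,W_{B,l}\label{eq:S2}\\
&=\sum_{\substack{B_{1}+B_{2}=B\\ l_{1}+l_{2}=l-2}}\tbinom{l-2}{l_{1}}(A'\cdot B_{1})\Big[(A\cdot B_{2})\tbinom{k}{k_{1}-1}-(A\cdot B_{1})\tbinom{k}{k_{1}}\Big]W_{B_{1},l_{1}}W_{B_{2},l_{2}+1}\nonumber\\
&\quad+\sum_{B_{0}+\hat\gamma=B}2^{\ell(\gamma)-1}(B_{0}\cdot\gamma)(A\cdot\gamma)\Big[(A'\cdot B_{0})\tbinom{l-2}{\ell(\gamma)-1}-2(A'\cdot\gamma)\tbinom{l-2}{\ell(\gamma)}\Big]\nonumber\\
&\hspace{7cm}\times N_{\gamma}W_{B_{0},l-1-\ell(\gamma)}.\nonumber
\end{align}
\end{thm}

\subsection{The two extreme cases}

Part (a) below is the case of connected toral real part in \cite[Theorem 2.2]{IKS15}. Part (b) is proved in \cite[\S1]{We07}, and we use it only for Theorem \ref{thm:nine}.

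\begin{thm}\label{thm:known}
(a) (Itenberg, Kharlamov, Shustin.) If $Y_{r}$ is a del Pezzo surface and $B$ is a nef and big real class, then $W_{B,0}>0$.

(b) (Welschinger.) On a real symplectic four-manifold whose real part is a torus, $W_{B,l}\geq0$ whenever $k=1$.
\end{thm}

\subsection{Floor diagrams}\label{subsec:floor}

A \emph{floor diagram} of bidegree $(a,b)$ is an oriented tree with $a$ vertices, together with $b$ incoming and $b$ outgoing unbounded edges, called ends. The ends have weight one and the bounded edges have positive integer weights. At each vertex the incoming and outgoing weights have the same sum. A \emph{marking} is a total order on the set of all vertices and edges that is compatible with the orientation. By Brugall\'e and Mikhalkin \cite{BM}, $W_{(a,b),0}$ is the number of isomorphism classes of marked floor diagrams of bidegree $(a,b)$ whose weights are all odd.

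\section{A Positive Recursion}\label{sec:recursion}

\subsection{Lowering the number of conjugate pairs}

\begin{prop}\label{prop:recursion}
Let $B,H$ be real classes on $Y_{r}$ with $H\cdot B=0$, and let $l\geq1$, $k\geq1$. Then
\begin{align}
(-H^{2})\,W_{B,l}&=\sum_{\substack{B_{1}+B_{2}=B\\ l_{1}+l_{2}=l-1}}\binom{k}{k_{1}}\binom{l-1}{l_{1}}(H\cdot B_{1})^{2}\,W_{B_{1},l_{1}}W_{B_{2},l_{2}}\label{eq:rec}\\
&\quad+\sum_{B_{0}+\hat\gamma=B}2^{\ell(\gamma)}\binom{l-1}{\ell(\gamma)}(B_{0}\cdot\gamma)(H\cdot\gamma)^{2}\,N_{\gamma}W_{B_{0},l-1-\ell(\gamma)}.\nonumber
\end{align}
\end{prop}

\begin{proof}
Take $A=A'=H$ in (\ref{eq:S1}). The last line vanishes. Since $H\cdot B_{2}=-H\cdot B_{1}$, the square bracket equals
\[
-(H\cdot B_{1})\left[\binom{k-1}{k_{1}-1}+\binom{k-1}{k_{1}}\right]=-(H\cdot B_{1})\binom{k}{k_{1}}.
\]
Now multiply by $-1$.
\end{proof}

\begin{prop}\label{prop:propagate}
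Fix $r$ and an integer $\kappa$. Suppose that $W_{B,0}\geq0$ for all real classes on $Y_{r}$ with $\ell(B)\leq\kappa$. Then $W_{B,l}\geq0$ whenever $k\leq\kappa$, and for such $k$ every term on the right-hand side of (\ref{eq:rec}) is nonnegative.
\end{prop}

\begin{proof}
We use induction on $l$. Let $l\geq1$ and $k\leq\kappa$. Each Welschinger invariant on the right of (\ref{eq:rec}) has fewer than $l$ pairs. It also has at most $k$ real points. Indeed, in the second sum it has exactly $k$, and in the first sum $k_{1}+k_{2}=k+1$ with $k_{1},k_{2}\geq1$ by (\ref{eq:odd}). So these invariants are nonnegative. By Lemma \ref{lem:nef}, $N_{\gamma}\geq0$, and $B_{0}\cdot\gamma\geq0$ in every nonzero term. Hence all the terms are nonnegative.

If $W_{B,l}\neq0$, then $B^{2}\geq\ell(B)-1>0$ by Lemma \ref{lem:nef}. The orthogonal complement of $B$ in $\Lambda$ is therefore negative definite, of rank $r+1\geq1$. Any nonzero $H$ in it has $-H^{2}>0$, and (\ref{eq:rec}) gives $W_{B,l}\geq0$.
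\end{proof}

\subsection{Decomposing nef classes}

To prove strict positivity we must find a nonzero term in (\ref{eq:rec}). In this subsection $X=Y_{r}$ is a del Pezzo surface. A \emph{conic class} is a nef real class $F$ with $F^{2}=0$ and $\ell(F)=1$. It is the fiber class of a conic bundle. The fiber through a generic real point is a smooth real rational curve, so $W_{F,0}=1$.

\begin{lem}\label{lem:sum}
Every nef real class $B$ on $X$ is a sum of conic classes and at most one copy of $-K_{X}$. The summand $-K_{X}$ is needed only when $r=3$.
\end{lem}

\begin{proof}
Among all presentations of $X$ as a real blow up of the hyperboloid, choose one that minimizes $B\cdot(L_{1}+L_{2})$. Write
\[
B=aL_{1}+bL_{2}-\sum_{j=1}^{r}m_{j}E_{j},\qquad m_{1}\geq\dots\geq m_{r}\geq m_{r+1}=0.
\]
For $r=0$ there is nothing to prove, so let $r\geq1$.

The classes $L_{1}-E_{j}^{+}$ and $L_{1}-E_{j}^{-}$ are those of disjoint conjugate $(-1)$-curves, which miss $E_{i}^{\pm}$ for $i\neq j$. Contracting them in place of $E_{j}^{\pm}$ gives a del Pezzo surface of degree 8 with toral real part, that is, another hyperboloid. Its rulings are $L_{1}$ and $F_{j}=L_{1}+L_{2}-E_{j}$. In particular $F_{j}$ is a conic class. By minimality $B\cdot F_{1}\geq B\cdot L_{2}$, which says $b\geq2m_{1}$. In the same way $a\geq2m_{1}$.

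Set $G_{j}=2L_{1}+2L_{2}-E_{1}-\dots-E_{j}$. Then
\[
B=(a-2m_{1})L_{1}+(b-2m_{1})L_{2}+\sum_{j=1}^{r}(m_{j}-m_{j+1})G_{j},
\]
with nonnegative coefficients. We have $G_{1}=F_{1}+L_{1}+L_{2}$ and $G_{2}=F_{1}+F_{2}$. If $r=3$, then $X$ has degree two and $G_{3}=-K_{X}$. In this case $-2K_{X}=L_{1}+\iota^{*}L_{1}$, where $\iota$ is the Geiser involution. As $\iota$ is a real automorphism, this is a sum of two conic classes.
\end{proof}

\begin{lem}\label{lem:peel}
If $B$ is a nef and big real class with $\ell(B)\geq3$, there is a conic class $F$ such that $B-F$ is either a conic class or nef and big.
\end{lem}

\begin{proof}
Decompose $B$ as in Lemma \ref{lem:sum}. Each summand has anticanonical degree two, so there are at least two summands. If one of them is $-K_{X}$, or if there are exactly two, let $F$ be any conic summand. Otherwise there are at least three summands, all conic, and they are not all equal because $B$ is big. We can then remove one so that those remaining are still not all equal. Distinct conic classes have positive intersection by the Hodge index theorem, so the remaining sum is big.
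\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $W_{B,0}\neq0$, then $B$ is the class of an irreducible curve, with $B^{2}\geq\ell(B)-1\geq0$. So $B$ is either a conic class or nef and big. In both cases $W_{B,0}>0$, using Theorem \ref{thm:known}(a) in the second. Thus Proposition \ref{prop:propagate} applies for every $\kappa$: all the invariants of $X$ are nonnegative, and so are all the terms of (\ref{eq:rec}).

Now let $B$ be nef and big, and use induction on $l$. The case $l=0$ is Theorem \ref{thm:known}(a). For $l\geq1$, choose $F$ by Lemma \ref{lem:peel} and set
\[
H=(B^{2})F-(B\cdot F)B.
\]
We have $B\cdot F>0$ by the Hodge index theorem, and
\[
H\cdot B=0,\qquad H\cdot F=-(B\cdot F)^{2},\qquad-H^{2}=B^{2}(B\cdot F)^{2}.
\]
Keeping only the term $(B_{1},l_{1})=(F,0)$ of (\ref{eq:rec}), we get
\[
W_{B,l}\geq\frac{k\,(B\cdot F)^{2}}{B^{2}}\,W_{B-F,l-1}.
\]
If $B-F$ is nef and big, the right-hand side is positive by induction. If $B-F$ is a conic class, then $l=1$ and $W_{B-F,0}=1$.
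\end{proof}

\subsection{Examples and applications}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
We have just seen that all the invariants are nonnegative when $\rr X$ is a torus. Suppose it is not. The hyperboloid blown up at a real point is the plane blown up at two real points. So by \S\ref{subsec:surfaces}, $X$ is a real blow up of the plane or of the ellipsoid. Pulling a class back to a blow up does not change its invariants. On the plane, the invariant of degree 7 with 10 pairs is $-14336$ \cite{ABL}. On the ellipsoid, the invariant of bidegree $(4,4)$ with 7 pairs is $-256$ \cite{We07,CZ}.
\end{proof}

\begin{example}
On the hyperboloid take $B=(3,3)$, $l=5$ and $H=L_{1}-L_{2}$. The lower invariants needed are $W_{(1,b),l'}=1$ and $W_{(2,3),4}=8$. Up to exchanging the two factors, the nonzero terms of (\ref{eq:rec}) come from $B_{1}=(0,1),(1,2),(2,3)$ and from $\gamma=(0,1)$. They give
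\[
2\,W_{(3,3),5}=2\,(8+6+8+24),\qquad W_{(3,3),5}=46.
\]
\end{example}

\section{Lower Bounds for the Hyperboloid}\label{sec:bound}

In this section we prove Theorem \ref{thm:bound}. By symmetry we may assume $a\leq b$.

\subsection{Real points only}

For $l=0$ the order of growth along a ray is known \cite{IKS04}. We need a bound that is uniform in $(a,b)$.

\begin{lem}\label{lem:base}
For $1\leq a\leq b$ we have $W_{(a,b),0}\geq100^{-(a+b)}a^{2a+2b-1}$.
\end{lem}

\begin{proof}
We count the markings of a single floor diagram. Take a path with vertices $1,\dots,a$. Give each edge weight one, and orient it from its odd vertex to its even vertex. Balance the vertices by attaching $a-1$ incoming ends to the odd vertices and $a-1$ outgoing ends to the even ones. Attach the remaining $b-a+1$ pairs, each consisting of an incoming and an outgoing end, as evenly as possible. A vertex then carries at most $b/a+2\leq3b/a$ ends of each kind. So the diagram has at most $2(3b/a)^{2b}$ automorphisms.

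List the incoming ends, then the odd vertices, then the bounded edges, then the even vertices, and then the outgoing ends. Any order within these five groups gives a marking. By \S\ref{subsec:floor},
\[
W_{(a,b),0}\geq\frac{(b!)^{2}\,(a-1)!\,\lceil a/2\rceil!\,\lfloor a/2\rfloor!}{2\,(3b/a)^{2b}}\geq\frac{a^{2a+2b-1}}{(9e^{2})^{b}(2e^{2})^{a}}.
\]
Here we used $n!\geq(n/e)^{n}$ and $\lceil a/2\rceil!\,\lfloor a/2\rfloor!\geq a!/2^{a-1}$. Finally, $9e^{2}<100$.
\end{proof}

\subsection{Adding conjugate pairs}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
If $a\leq10$, the claimed bound is at most $1$, and it follows from Theorem \ref{thm:main}. Let $a>10$. We use induction on $l$, starting from Lemma \ref{lem:base}.

For $l\geq1$, apply (\ref{eq:rec}) to $B=aL_{1}+bL_{2}$ and $H=aL_{1}-bL_{2}$. All the terms are nonnegative. Keeping those with $B_{1}=L_{2}$ and with $\gamma=L_{2}$ gives
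\begin{equation}
2ab\,W_{(a,b),l}\geq k\,a^{2}\,W_{(a,b-1),l-1}+2(l-1)\,a^{3}\,W_{(a,b-2),l-2}.\label{eq:two}
\end{equation}
Both invariants on the right have $k$ real points. We claim that for $j\in\{1,2\}$ with $j\leq l$,
\begin{equation}
W_{(a,b-j),l-j}\geq100^{-(a+b)}a^{k+l-j}.\label{eq:step}
\end{equation}
If $b-j\geq a$, this is immediate from the inductive hypothesis. Otherwise $b\leq a+1$, so $k+l-j\leq4a$, while $\min(a,b-j)\geq a-j$. The inductive hypothesis again gives (\ref{eq:step}), because
\[
100^{j}\left(1-\frac{j}{a}\right)^{4a}\geq100^{j}\left(1-\frac{j}{10}\right)^{40}>1\qquad(j=1,2).
\]
Substituting (\ref{eq:step}) in (\ref{eq:two}), we obtain
\[
2ab\,W_{(a,b),l}\geq(k+2l-2)\,100^{-(a+b)}a^{k+l+1}.
\]
Since $k+2l-2=2a+2b-3\geq2b$, the theorem follows.
\end{proof}

\section{Arbitrary Blow Ups}\label{sec:nine}

In this section $X=Y_{r}$ with $r$ arbitrary.

\subsection{Lowering the number of real points}

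\begin{prop}\label{prop:quadratic}
Let $B$ be a real class with $\ell(B)=j+2$, $j\geq1$. Then, with $k_{1}=\ell(B_{1})$,
\begin{equation}
4\,W_{B,0}+(j-3)\,W_{B,1}=\sum_{B_{1}+B_{2}=B}\binom{j}{k_{1}}(B_{1}\cdot B_{2})\,W_{B_{1},0}W_{B_{2},0}.\label{eq:quadratic}
\end{equation}
\end{prop}

This is a relation of Virasoro type; compare Basalaev and Buryak \cite{BB}, who derive Virasoro constraints from open WDVV equations and homogeneity. The proof adapts the computation showing that Dubrovin's intersection form is flat \cite{Du}.

\begin{proof}
\emph{Step 1: generating functions.} Set
\[
\Omega=\sum_{B,l}W_{B,l}\,\frac{s^{k}}{k!}\frac{t^{l}}{l!}\,e^{B},\qquad\lambda=\partial_{s}\Omega,\qquad\Phi=\frac{1}{8}\sum_{\gamma}N_{\gamma}\frac{(2t)^{\ell(\gamma)}}{\ell(\gamma)!}\,e^{\hat\gamma}.
\]
Only classes of positive area occur, and finitely many below any given area. For $A\in\Lambda$ put $\partial_{A}e^{B}=(A\cdot B)e^{B}$, and put $\nabla e^{B}=Be^{B}$. Subscripts $A,s,t$ denote derivatives. Comparing coefficients, (\ref{eq:S1}) and (\ref{eq:S2}) say that the following two series vanish:
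\begin{align*}
R_{1}&=(A\cdot A')\lambda_{t}+\nabla\Phi_{AA'}\cdot\nabla\lambda+\Phi_{AA't}-\lambda_{A}\lambda_{A'}+\Omega_{AA'}\lambda_{s},\\
R_{2}&=(A\cdot A')\Omega_{tt}+\nabla\Phi_{AA'}\cdot\nabla\Omega_{t}-\nabla\Phi_{At}\cdot\nabla\Omega_{A'}+\Omega_{AA'}\lambda_{t}-\Omega_{At}\lambda_{A'}.
\end{align*}
Consider also
\[
R_{3}=\nabla\Phi_{At}\cdot\nabla\lambda+\Phi_{Att}-\lambda_{A}\lambda_{t}+\Omega_{At}\lambda_{s}.
\]
Direct differentiation gives $\partial_{A'}R_{3}=\partial_{t}R_{1}-\partial_{s}R_{2}=0$ for every $A'$. As $R_{3}$ has no term of class zero, $R_{3}=0$.

\emph{Step 2: a linear system.} Let $V=\qq\,\mathbf{1}\oplus\Lambda_{\qq}\oplus\qq\pt\subset H^{*}(X;\qq)$, with the Poincar\'e pairing $\langle\,,\rangle$. For $A\in\Lambda$ define an operator $M_{A}$ on $V$-valued series by
\[
M_{A}\mathbf{1}=A,\quad M_{A}A'=(A\cdot A')\pt+\nabla\Phi_{AA'}+\Phi_{AA't}\mathbf{1},\quad M_{A}\pt=\nabla\Phi_{At}+\Phi_{Att}\mathbf{1}.
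\]
Since $N_{\bar\gamma}=N_{\gamma}$, this is quantum multiplication by $A$ at the bulk class $2t\pt$, with the Novikov variable of $\gamma$ specialized to $e^{\hat\gamma}$. So the operators $M_{A}$ are self-adjoint and commute with each other. They do not depend on $s$. Put
\[
w=s\pt+\nabla\Omega+\Omega_{t}\mathbf{1}.
\]
Then
\begin{equation}
M_{A}w_{s}=\lambda_{A}w_{s}-\lambda_{s}w_{A}.\label{eq:vector}
\end{equation}
Indeed, the pairing of (\ref{eq:vector}) with $\mathbf{1}$ is trivial, and its pairings with $A'$ and $\pt$ are the equations $R_{1}=0$ and $R_{3}=0$.

From now on set $t=0$. Order $\Lambda$ by area, breaking ties lexicographically, and work in the resulting field of Hahn series over $\qq(s)$. We have $\lambda_{s}\neq0$, since $W_{L_{1}+L_{2},0}=1$. Consider the derivations
\[
D=\lambda_{s}^{-1}\partial_{s},\qquad D_{A}=\partial_{A}-\lambda_{A}D.
\]
They satisfy $D\lambda=1$ and $D_{A}\lambda=0$. Their commutator is a multiple of $\partial_{s}$ that kills $\lambda$, so it is zero. With $v=Dw$, equation (\ref{eq:vector}) and its $D$-derivative become
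\begin{equation}
D_{A}w=-M_{A}v,\qquad D_{A}v=-M_{A}Dv.\label{eq:linear}
\end{equation}

\emph{Step 3: homogeneity.} Let $c=-K_{X}$ and $U=\frac{1}{2}M_{c}$. Let $\mu$ act on $\mathbf{1}$, $\Lambda$ and $\pt$ by $\frac{3}{2}$, $\frac{1}{2}$ and $-\frac{1}{2}$ respectively. Its adjoint is $1-\mu$. By (\ref{eq:k}),
\[
\partial_{c}w=sw_{s}+2\mu w,\qquad\lambda_{c}=s\lambda_{s}+2\lambda.
\]
Hence $D_{c}w=2\mu w-2\lambda v$. Comparing with (\ref{eq:linear}), and then applying $D$, we find
\begin{equation}
\mu w=(\lambda-U)v,\qquad(\mu-1)v=(\lambda-U)Dv.\label{eq:euler}
\end{equation}

\emph{Step 4: a conserved quantity.} Let $Q=\langle\mu w,v\rangle$. Explicitly,
\begin{equation}
2Q\,\lambda_{s}=\nabla\Omega\cdot\nabla\lambda+3\Omega_{t}-s\lambda_{t}.\label{eq:Q}
\end{equation}
Using (\ref{eq:linear}) and (\ref{eq:euler}), and the fact that $M_{A}$ and $U$ are commuting self-adjoint operators,
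\begin{align*}
-D_{A}Q&=\langle\mu M_{A}v,v\rangle+\langle(\lambda-U)v,M_{A}Dv\rangle\\
&=\langle M_{A}v,(1-\mu)v\rangle+\langle M_{A}v,(\mu-1)v\rangle=0.
\end{align*}
Every monomial $s^{n}e^{B}$ in $\lambda_{s}$, or on the right of (\ref{eq:Q}), has $c\cdot B=n+3$. So $\partial_{c}Q=sQ_{s}$, and $0=D_{c}Q=-2\lambda\,DQ$. It follows that $Q_{s}=0$, and then that $\partial_{A}Q=0$ for all $A$. Thus $Q$ is a rational number.

To find it, take the coefficient of $s\,e^{L_{1}+L_{2}}$ in (\ref{eq:Q}). By Lemma \ref{lem:nef}, classes with nonzero Welschinger invariant pair nonnegatively with $L_{1}$, $L_{2}$ and $E_{i}^{\pm}$. So the only splittings that contribute are $(L_{1},L_{2})$ and $(L_{2},L_{1})$. All the invariants involved equal $1$, and we get $2Q=2+3-1=4$. The coefficient of $s^{j}e^{B}/j!$ in (\ref{eq:Q}) is now (\ref{eq:quadratic}).
\end{proof}

\begin{example}
Let $X=Y_{3}$ be a del Pezzo surface and $B=-2K_{X}$. There are 24 conic classes, and $W_{-K_{X},0}=2$. Equation (\ref{eq:rec}) gives $W_{B,1}=12$. Then (\ref{eq:quadratic}) reads $4W_{B,0}-24=24\cdot4+2\cdot2^{2}$. So $W_{B,0}=32$, in agreement with the table in \cite[\S2.3]{IKS15}.
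\end{example}

\subsection{At most nine real points}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
The case $k=1$ is Theorem \ref{thm:known}(b). Let $j\in\{1,3,5,7\}$, and assume that all the invariants with $k\leq j$ are nonnegative. By Proposition \ref{prop:propagate}, it suffices to show that $W_{B,0}\geq0$ when $\ell(B)=j+2$. By Lemma \ref{lem:nef} we may assume $B^{2}>0$.

In (\ref{eq:quadratic}) we have $k_{1}+k_{2}=j+1$ with $k_{1},k_{2}$ odd, so both are at most $j$. By the assumption and Lemma \ref{lem:nef}, the right-hand side is nonnegative. Also $W_{B,1}\geq0$, as it has $j$ real points. This settles $j=1$ and $j=3$.

For $j=5$ and $j=7$ we need an upper bound on $W_{B,1}$. Apply (\ref{eq:S1}) with $l=1$ and $A=A'=B$. The terms containing $N_{\gamma}$ are nonpositive. Writing $x=B\cdot B_{1}$ and $y=B\cdot B_{2}$, we get
\[
B^{2}\,W_{B,1}\leq\sum_{B_{1}+B_{2}=B}\left[xy\binom{j-1}{k_{1}-1}-x^{2}\binom{j-1}{k_{1}}\right]W_{B_{1},0}W_{B_{2},0}.
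\]
Whenever $W_{B_{1},0}W_{B_{2},0}\neq0$ we have $x,y\geq0$ by Lemma \ref{lem:nef}. By the Hodge index theorem,
\[
B^{2}(B_{1}\cdot B_{2})-xy=(B_{1}\cdot B_{2})^{2}-B_{1}^{2}B_{2}^{2}\geq0.
\]
Substitute both inequalities in (\ref{eq:quadratic}), and symmetrize in $B_{1},B_{2}$. The result is
\[
8B^{2}\,W_{B,0}\geq\sum_{B_{1}+B_{2}=B}\frac{(j-1)!}{k_{1}!\,k_{2}!}\,P_{k_{1},k_{2}}(x,y)\,W_{B_{1},0}W_{B_{2},0},
\]
where
\[
P_{k_{1},k_{2}}(x,y)=j(j+1)xy-(j-3)\left[2k_{1}k_{2}xy-k_{2}(k_{2}-1)x^{2}-k_{1}(k_{1}-1)y^{2}\right].
\]
Up to exchanging the indices, the polynomials that occur are
\begin{align*}
P_{1,5}&=40x^{2}+10xy, & P_{3,3}&=12x^{2}-6xy+12y^{2},\\
P_{1,7}&=168x^{2}, & P_{3,5}&=80x^{2}-64xy+24y^{2}.
\end{align*}
All four are nonnegative for $x,y\geq0$. Hence $W_{B,0}\geq0$.
\end{proof}

\begin{rem}
The argument stops here because $P_{1,9}=432x^{2}-18xy$ takes both signs. By Proposition \ref{prop:propagate}, to remove the restriction on $k$ in Theorem \ref{thm:nine} it would be enough to treat configurations of real points.
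\end{rem}

\begin{thebibliography}{99}

\bibitem{ABL} A. Arroyo, E. Brugall\'e and L. L\'opez de Medrano, \emph{Recursive formulas for Welschinger invariants of the projective plane}, Int. Math. Res. Not. (2011).

\bibitem{BB} A. Basalaev and A. Buryak, \emph{Open WDVV equations and Virasoro constraints}, Arnold Math. J. 5 (2019).

\bibitem{Br} E. Brugall\'e, \emph{Floor diagrams relative to a conic, and GW-W invariants of del Pezzo surfaces}, Adv. Math. 279 (2015).

\bibitem{BM} E. Brugall\'e and G. Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry-Topology Conference 2008.

\bibitem{BP} E. Brugall\'e and N. Puignau, \emph{On Welschinger invariants of symplectic 4-manifolds}, Comment. Math. Helv. 90 (2015), 905--938.

\bibitem{Ch} X. Chen, \emph{Steenrod pseudocycles, lifted cobordisms, and Solomon's relations for Welschinger invariants}, Geom. Funct. Anal. 32 (2022), arXiv:1809.08919.

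\bibitem{CZ} X. Chen and A. Zinger, \emph{WDVV-type relations for Welschinger's invariants: applications}, Kyoto J. Math. 61 (2021), arXiv:1809.08938.

\bibitem{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.

\bibitem{HLS} H. Hofer, V. Lizan and J.-C. Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. 7 (1997).

\bibitem{HS} A. Horev and J. P. Solomon, \emph{The open Gromov-Witten-Welschinger theory of blowups of the projective plane}, arXiv:1210.4034.

\bibitem{IKS03} I. Itenberg, V. Kharlamov and E. Shustin, \emph{Welschinger invariant and enumeration of real rational curves}, Int. Math. Res. Not. (2003), arXiv:math/0303378.

\bibitem{IKS04} I. Itenberg, V. Kharlamov and E. Shustin, \emph{Logarithmic equivalence of Welschinger and Gromov-Witten invariants}, Russian Math. Surveys 59 (2004), arXiv:math/0407188.

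\bibitem{IKS05} I. Itenberg, V. Kharlamov and E. Shustin, \emph{Logarithmic asymptotics of the genus zero Gromov-Witten invariants of the blown up plane}, Geom. Topol. 9 (2005).

\bibitem{IKS15} I. Itenberg, V. Kharlamov and E. Shustin, \emph{Welschinger invariants of real del Pezzo surfaces of degree $\geq2$}, Internat. J. Math. 26 (2015), arXiv:1312.2921.

\bibitem{IKS17} I. Itenberg, V. Kharlamov and E. Shustin, \emph{Welschinger invariants revisited}, in Analysis Meets Geometry, Birkh\"auser, 2017, arXiv:1409.3966.

\bibitem{Ko} J. Koll\'ar, \emph{Real algebraic surfaces}, arXiv:alg-geom/9712003.

\bibitem{NZ} A. Netser Zernik, \emph{Fixed-point localization for $\rr\pp^{2m}\subset\cc\pp^{2m}$}, arXiv preprint, 2017.

\bibitem{So} J. P. Solomon, \emph{A differential equation for the open Gromov-Witten potential}, preprint, 2007.

\bibitem{We05} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005).

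\bibitem{We07} J.-Y. Welschinger, \emph{Optimalit\'e, congruences et calculs d'invariants des vari\'et\'es symplectiques r\'eelles de dimension quatre}, arXiv:0707.4317.

\end{thebibliography}

\end{document}
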